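# BELL INEQUALITIES FOR A GAUSSIAN WORLD SOLUTION

Claude

*Autonomous unpublished manuscript*

**Abstract.** The possibility of obtaining quantum correlations from the initial data of a local deterministic field theory is examined. The dynamics may be arbitrary and the data are Gaussian. No independence of the settings from the field is assumed. It is proved that all quantum correlations can be approximated if and only if one of two canonical correlation coefficients equals 1. Otherwise an explicit Bell inequality holds, and two qubits violate it. For two independent plane wave trains the sharp bound of every Bell functional with two fair settings per station is found. The CHSH bound is $4-(8/\pi^2)\arccos\rho_A\arccos\rho_B$, and for zero-point and thermal radiation $\rho_A,\rho_B$ are expressed by elliptic integrals. A spectral criterion decides when quantum correlations can be reproduced for every setting device.

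## 1. Philosophical Introduction

In a deterministic field theory the experimenters belong to the solution. Their settings are fixed by the same initial data as their outcomes. Two opposite conclusions have been drawn from this:

1. distant parts of a field are always correlated, so Bell's theorem does not restrict a field theory;
2. a sensitive enough device makes the settings effectively free, so Bell's theorem survives.

Chernitskii [1] defends the first view. He argues from the example of a plane wave that the "world solution" of a local theory has nonlocal correlations, and connects them with those of quantum mechanics. No measurement statistics are derived there. Morgan [2] argues that thermal or quantum fluctuations of a random field invalidate the assumptions behind Bell inequalities, leaving only the trivial CHSH bound 4. The second view is Bell's [3], who suggested choosing a setting from a remote decimal digit of some variable.

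I show that for Gaussian initial data each view is correct in a definite domain, and I find the boundaries of these domains.

## 2. Concept of Local Field Theory with Gaussian Data

Brans [4] showed that setting-dependent hidden variables can reproduce the singlet. Hall [5] and Barrett and Gisin [6] showed that little dependence is needed. Hall and Branciard [7] found the least information for each CHSH value, which is about 0.080 bits for causal models at $2\sqrt2$. Recent work refines such trade-offs [8] and derives the dependence from deterministic ensembles [9]. Pütz et al. [10] proved that Bell's theorem survives if $\Pr(x,y|\lambda)\ge\ell>0$ for all hidden states $\lambda$.

The bounds in [5, 6, 7, 10] take the law $\Pr(x,y|\lambda)$, or a restriction on it, as given. For a field it has to be derived, and this raises two difficulties. The hypothesis of [10] fails already when a setting is the sign of a Gaussian variable correlated with $\lambda$. Also, the two stations need not be independent given their common past [2]. The results below need neither assumption.

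Let the initial or incoming data be a centred Gaussian random field. The smeared data span a separable real Hilbert space, with covariance as the inner product. Consider the following closed subspaces:

- $P_A$ and $P_B$ are spanned by the data in the past light cones of the two stations;
- $H_A\subset P_A$ and $H_B\subset P_B$ are spanned by the data which the setting devices read.

An *apparatus* consists of measurable functions with finitely many values,

$$
x=x(H_A),\qquad y=y(H_B),\qquad a=a(P_A,\Omega),\qquad b=b(P_B,\Omega). \tag{1}
$$

Here $x,y$ are the settings and $a,b$ are the outcomes. The variable $\Omega$ is uniform on $[0,1]$, independent of the field, and available at both stations. Any field equation which respects the light cone gives outcomes of this form, however nonlinear it is. An apparatus is *fair* if each of $x,y$ is uniform on $\{0,1\}$. They may be correlated.

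Let $\Pi_A,\Pi_B$ be the orthogonal projections on $P_A,P_B$. Define the canonical correlations

$$
\rho_A=\sup_{f\in H_A,\ \|f\|=1}\|\Pi_Bf\|,\qquad
\rho_B=\sup_{f\in H_B,\ \|f\|=1}\|\Pi_Af\|. \tag{2}
$$

They depend only on the two-point function and the geometry.

A *behaviour* is a conditional law $p(a,b|x,y)$. Its *distance* from an apparatus is the total variation distance between the law of $(x,y,a,b)$ and the law which $p$ gives with independent uniform settings. Put

$$
\Delta=\sup_{p}\ \inf_{\text{fair apparatus}}\ \text{distance},
$$

where $p$ runs over quantum behaviours with two settings per station and any finite number of outcomes.

For binary outcomes I use the CHSH quantity [11] in the form $S=4-8\Pr(a\oplus b\ne xy)$. I also use Hardy's probabilities [12], written for the quadruple $(x,y,a,b)$:

$$
q=\Pr(0,0,1,1),\qquad \delta=\Pr(0,1,1,0)+\Pr(1,0,0,1)+\Pr(1,1,1,1).
$$

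## 3. Gaussian World Solution and its Nonlocality

**Theorem 1.**

(a) *Let $\rho_A,\rho_B<1$. Put*

$$
\kappa_s=\sqrt{\frac{\rho_s}{1-\rho_s}},\qquad
L=\ln4+\sum_{s=A,B}\Big(\frac{\kappa_s^2}{2}+\frac{2\kappa_s}{\pi}\Big).
$$

*Every fair apparatus with binary outcomes satisfies*

$$
S\le4-8e^{-L},\qquad \delta\ge q\,e^{-L/q}\quad(q>0). \tag{3}
$$

*Moreover $\Delta\ge e^{-L}$, and one fixed two-qubit behaviour is at distance at least $e^{-96L}/96$ from every fair apparatus.*

(b) *Let $\max(\rho_A,\rho_B)=1$ and $\dim H_A,\dim H_B\ge2$. Then every finite no-signalling behaviour is approximated arbitrarily well by some apparatus with independent uniform settings. In particular $\Delta=0$.*

(c) *If $H_A\subset P_B$ or $H_B\subset P_A$, then for any setting devices every no-signalling behaviour can be reproduced exactly. If neither inclusion holds, then for any numbers of settings and any $\varepsilon>0$ there are setting devices for which every choice of outcome functions is within distance $\varepsilon$ of a Bell-local behaviour.*

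The proof uses three lemmas. The first supplies a common cause, which need not be located in the common past. Its construction is familiar from Wyner's common information of Gaussian vectors [13].

**Lemma 1.** *On a larger probability space there is a family $C$, jointly Gaussian with the data and independent of $\Omega$, such that $P_A$ and $P_B$ are independent given $C$. For each unit vector $f\in P_A$,*

$$
\operatorname{Var}E[f|C]\le\|\Pi_Bf\|,
$$

*and the same holds with $A$ and $B$ exchanged.*

*Proof.* Let $Q:P_A\to P_B$ be the restriction of $\Pi_B$, with polar decomposition $Q=UR$. Put $R'=URU^*=(QQ^*)^{1/2}$. Both $R$ and $R'$ lie between 0 and 1.

Take independent isonormal processes $C,N$ on $P_A$ and $N'$ on $P_B$. These are centred Gaussian families whose covariance is the inner product. For $f\in P_A$ and $h\in P_B$ put

$$
X(f)=C(R^{1/2}f)+N\big((1-R)^{1/2}f\big),
$$
$$
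Y(h)=C(R^{1/2}U^*h)+N'\big((1-R')^{1/2}h\big).
$$

Each of $X,Y$ is isonormal, and $E\,X(f)Y(h)=\langle URf,h\rangle=\langle f,h\rangle$. So $(X,Y)$ has the law of the data, and $X,Y$ are independent given $C$. For a unit vector $f$,

$$
\operatorname{Var}E[X(f)|C]=\langle f,Rf\rangle\le\|Rf\|=\|\Pi_Bf\|.
$$

The computation for $Y$ is the same with $R'$. ∎

The second lemma rests on Borell's theorem [14]; see [15, Theorem 1.1]. It states the following. If $G,\tilde G$ are standard Gaussian vectors in $\mathbb R^n$ with $E\,G_i\tilde G_j=\tau\delta_{ij}$ and $0<\tau<1$, then among sets of given Gaussian measures, $\Pr(G\in A_1,\tilde G\in A_2)$ is largest for parallel half-spaces. Approximation by cylinder sets extends this to countably many coordinates. For the passage to correlations *at most* $\tau$, compare Mossel [16].

Let $Z$ be standard normal with distribution function $\Phi$. Put

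$$
u_\tau=\Phi\big(\tau Z/\sqrt{1-\tau^2}\big),
$$

which is understood as the indicator of $Z>0$ when $\tau=1$.

**Lemma 2.** *Let $H$ and $\mathcal C$ be jointly Gaussian spaces, and let the projection of $H$ on $\mathcal C$ have norm at most $\tau$. Let $x$ be a fair bit determined by $H$, and put $u=\Pr(x=1|\mathcal C)$. Then $E\Psi(u)\le E\Psi(u_\tau)$ for every continuous convex $\Psi$ on $[0,1]$.*

*Proof.* The cases $\tau=0,1$ are immediate. Otherwise let $J:\mathcal C\to H$ be the orthogonal projection, so that $\|J\|\le\tau$. Regard $H$ as an isonormal process $G$. Let $\tilde G$ be a $\tau$-correlated copy of it, and let $N$ be an independent isonormal process on $\mathcal C$. The family

$$
c\mapsto\tilde G(Jc/\tau)+N\big((1-J^*J/\tau^2)^{1/2}c\big)
$$

has the same joint law with $G$ as $\mathcal C$ has. It is independent of $G$ given $\tilde G$. By Jensen's inequality it therefore suffices to treat $\tilde u=\Pr(x=1|\tilde G)$.

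Fix $t\in(0,1)$, and choose $z$ with $\Pr(Z>z)=\Pr(\tilde u>t)$. Borell's theorem gives

$$
E(\tilde u-t)_+=\Pr(x=1,\ \tilde u>t)-t\Pr(\tilde u>t)
\le E\big[(u_\tau-t)1_{Z>z}\big]\le E(u_\tau-t)_+ .
$$

Both variables have mean $1/2$. Finally, $\Psi$ is a uniform limit of affine functions plus positive combinations of the functions $(\cdot-t)_+$. ∎

The third lemma records two standard simulations; compare [6, 17].

**Lemma 3.** *Let $p$ be no-signalling. Outcome functions can be chosen so that the law of $(x,y,a,b)$ differs from $\Pr(x,y)\,p(a,b|x,y)$ in total variation by at most*

1. *$\Pr(x\ne\hat x)$, for any guess $\hat x$ determined by $P_B$;*
2. *$\Pr(x\ne\hat x,\ y\ne\hat y)$, for any guesses $\hat x,\hat y$ determined by $P_A\cap P_B$.*

*Proof.* All sampling is done with $\Omega$. In the first case station $A$ outputs $a=F(x,\Omega)$ with law $p(a|x)$. Station $B$ computes $\hat a=F(\hat x,\Omega)$ and samples from $p(b|\hat a,\hat x,y)$.

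In the second case both stations compute a sample $(\hat a,\hat b)$ from $p(\cdot,\cdot|\hat x,\hat y)$. Station $A$ outputs $\hat a$ if $x=\hat x$, and otherwise samples from $p(a|\hat b,x,\hat y)$. Station $B$ acts symmetrically. By no-signalling, the outcomes have the required law unless both guesses are wrong. ∎

*Proof of Theorem 1.* Take $C$ from Lemma 1. Given $(C,\Omega)$, the pairs $(x,a)$ and $(y,b)$ are independent. For each setting $x$ draw an outcome $\alpha_x$ from the conditional law of $a$ given $(C,\Omega,x)$. Draw $\beta_y$ similarly, with all draws independent. With $\lambda=(C,\Omega,\alpha,\beta)$, the observed law is that of the model

$$
\Pr(x,y|\lambda)=\Pr(x|C)\Pr(y|C),\qquad a=\alpha_x,\quad b=\beta_y. \tag{4}
$$

(a) Put $u=\Pr(x=1|C)$, $v=\Pr(y=1|C)$ and $\mu(u)=\min(u,1-u)$. Given $\lambda$, each pair of settings has probability at least

$$
M=\mu(u)\mu(v).
$$

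By Lemma 1, Lemma 2 applies to $u$ with $\tau=\sqrt{\rho_A}$. Apply it to the convex functions $-\ln(\mu+1/n)$ and let $n\to\infty$. This gives

$$
E[-\ln\mu(u)]\le E[\varphi(\kappa_A|Z|)],\qquad \varphi(t)=-\ln\Phi(-t).
$$

We have $\varphi(0)=\ln2$ and $\varphi'(0)=\sqrt{2/\pi}$. Also $\varphi''\le1$, because $1-\varphi''(t)$ is the variance of $Z$ given $Z>t$. Since $E|Z|=\sqrt{2/\pi}$, the right side is at most $\ln2+2\kappa_A/\pi+\kappa_A^2/2$. The same holds for $v$. Hence

$$
E\ln(1/M)\le L,\qquad EM\ge e^{-L}. \tag{5}
$$

No independence of $u$ and $v$ has been used.

For each $\lambda$ at least one of the four equations $\alpha_x\oplus\beta_y=xy$ fails. Therefore $\Pr(a\oplus b\ne xy)\ge EM$, which is the estimate of Hall and Branciard [7] for causal models. With (5) it gives the first inequality in (3).

For the second inequality consider the event $\mathcal E=\{\alpha_0=\beta_0=1\}$, which has probability $r\ge q$. On $\mathcal E$ we have $\beta_1=0$, or $\alpha_1=0$, or $\alpha_1=\beta_1=1$. In each case some pair of settings produces an event counted in $\delta$. Jensen's inequality on $\mathcal E$, together with $\ln(1/M)\ge0$, gives

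$$
\delta\ge E[M1_{\mathcal E}]\ge re^{-L/r}\ge qe^{-L/q}.
$$

Now take the state $(|00\rangle+|01\rangle+|10\rangle)/\sqrt3$. At either station let outcome 1 correspond to $(|0\rangle-|1\rangle)/\sqrt2$ for setting 0, and to $|1\rangle$ for setting 1. Then $\delta=0$ and $q=1/48$. An apparatus at distance $\varepsilon\le1/96$ has $q\ge1/96$ and $\delta\le\varepsilon$. Hence $\varepsilon\ge e^{-96L}/96$.

To bound $\Delta$, measure $n$ singlets with the optimal CHSH measurements, using the same settings for all of them. Declare failure if $a_i\oplus b_i=xy$ for at most $3n/4$ indices. By Hoeffding's inequality the quantum failure probability is at most

$$
\exp\big(-2n(\cos^2(\pi/8)-3/4)^2\big)<e^{-n/47}.
$$

For fixed strings $\alpha_0,\alpha_1,\beta_0,\beta_1$ the four success counts sum to at most $3n$, so some pair of settings fails. Thus this behaviour is at distance at least

$$
EM-e^{-n/47} \tag{6}
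$$

from the apparatus. Letting $n\to\infty$ gives $\Delta\ge e^{-L}$.

(b) Suppose $\rho_A=1$. Choose unit vectors $\xi\in H_A$ and $\zeta\in P_B$ with correlation close to 1, and a unit vector $\eta\in H_B$ orthogonal to $\xi$. Divide the line into intervals of equal Gaussian measure, one for each setting of the station concerned. Let $x,\hat x,y$ be the indices of the intervals containing $\xi,\zeta,\eta$. The settings are independent and uniform, and $\Pr(x\ne\hat x)$ is as small as we wish. Apply Lemma 3(1).

(c) If $H_A\subset P_B$, apply Lemma 3(1) with $\hat x=x$. The other inclusion is symmetric.

If neither inclusion holds, choose a unit vector $\xi\in H_A$ outside $P_B$. By Lemma 1 its conditional variance given $C$ is a constant $\sigma^2>0$. For $m$ settings put $x=\lfloor m\{n\xi\}\rfloor$, where braces denote the fractional part. Given $C$, the density of $\{n\xi\}$ differs from 1 by at most

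$$
2\sum_{j\ge1}e^{-2\pi^2j^2n^2\sigma^2},
$$

as its Fourier series shows. Choose $y$ in the same way. For large $n$ the law of the settings in (4) is within $\varepsilon$ of uniform for every $\lambda$. Replacing it by the uniform law gives a Bell-local behaviour. ∎

Part (c) says exactly when Bell's remote digit works. Three further remarks show the scope of the theorem.

**The order $1/(1-\rho)$ of the exponent in (a) is optimal.** Let $Z,Z_1,Z_2$ be independent standard normals, with $P_A=\operatorname{span}(Z,Z_1)$ and $P_B=\operatorname{span}(Z,Z_2)$. Let $H_A,H_B$ be spanned respectively by

$$
\xi=\rho Z+\sqrt{1-\rho^2}\,Z_1,\qquad \eta=\rho Z+\sqrt{1-\rho^2}\,Z_2 .
$$

Then $\rho_A=\rho_B=\rho$. Put $x=1_{\xi>0}$ and $y=1_{|\eta|>t_0}$, where $\Phi(t_0)=3/4$. These bits are fair. They are independent, because changing all signs flips $x$ and fixes $y$.

Form the guesses by replacing $\xi$ and $\eta$ with $\rho Z$. Both can be wrong only if $\sqrt{1-\rho^2}\,(|Z_1|+|Z_2|)\ge t_0$. Lemma 3(2) then gives

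$$
\Delta\le2\exp\Big(-\frac{t_0^2}{4(1-\rho^2)}\Big).
$$

**Gaussianity cannot simply be dropped.** Let $x,y,r$ be independent fair bits. Give $A$ the data $(x,r)$ and $B$ the data $(y,\,r\oplus xy)$. Each setting is independent of everything at the other station. Yet the outcomes $a=r$, $b=r\oplus xy$ give $S=4$.

**Equilibrium fields fall under (a).** Consider the massive Klein–Gordon field in any dimension. The covariance norm of its Cauchy data is the Sobolev norm of $H^{-1/2}\oplus H^{1/2}$ in the zero-point ensemble, and of $H^{-1}\oplus L^2$ in the classical thermal ensemble.

Suppose that each setting device reads a bounded region at positive distance from the base of the other station's past cone. Choose $\chi\in C_c^\infty$ equal to 1 on the region read at $A$ and to 0 on the base for $B$. Multiplication by $\chi$ has a finite norm $\Gamma$. For $f\in H_A$ and $h\in P_B$,

$$
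\|f\|=\|\chi(f-h)\|\le\Gamma\|f-h\| .
$$

Hence $\rho_A^2\le1-\Gamma^{-2}<1$, and likewise for $\rho_B$. So these fluctuations, which are those considered in [2], always leave a Bell inequality that quantum mechanics violates.

## 4. The Example of Plane Waves

For plane waves the problem can be solved exactly. Let the incoming data be two independent Gaussian wave trains, $j(t-z)$ and $\bar j(t+z)$. Put station $A$ to the left of station $B$, at spacelike separation.

The past of $A$ contains a longer half-line of $j$ than the past of $B$ does. Let $H_A$ be spanned by $j$ on a window in this extra part. Symmetrically, let $H_B$ be spanned by $\bar j$ on a window which $B$ has received and $A$ has not. This is the geometry of a cosmic Bell test [18].

Now $\rho_A$ is the canonical correlation between the window of $j$ and the half-line of $j$ in the common past, and similarly for $\rho_B$. For a real function $V(a,b,x,y)$ define

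$$
W(u,v)=\max_{\alpha_0,\alpha_1,\beta_0,\beta_1}\ \sum_{x,y=0}^{1}u^x(1-u)^{1-x}\,v^y(1-v)^{1-y}\,V(\alpha_x,\beta_y,x,y).
$$

**Theorem 2.** *For two independent trains and every $V$,*

$$
\sup_{\text{fair apparatus}}EV=E\,W(u_{\rho_A},u'_{\rho_B}), \tag{7}
$$

*where the two arguments are formed from independent standard normals. Moreover,*

$$
\sup S=4-\frac{8}{\pi^2}\arccos\rho_A\,\arccos\rho_B,\qquad
\Delta=\frac{\arccos\rho_A\,\arccos\rho_B}{\pi^2}. \tag{8}
$$

*Proof.* Take for $C$ the two half-lines in the common past. Given $C$, the remaining data at $A$ belong to $j$ and those at $B$ belong to $\bar j$, so they are independent. Thus (4) holds, and $EV\le EW(u,v)$.

Here $u$ is a function of $j$ and $v$ is a function of $\bar j$, so they are independent. The function $W$ is convex in each argument separately. Two applications of Lemma 2, now with $\tau=\rho_A$ and $\tau=\rho_B$, give the upper bound in (7).

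For the converse choose a unit vector $\xi\in H_A$ whose projection on $C$ has norm $\tau$ close to $\rho_A$, and put $x=1_{\xi>0}$. Then $u$ has the law of $u_\tau$. Choose $y$ similarly. Both stations know $(u,v)$, so they can use the maximizing outcomes in $W$. Let $\tau\to\rho_A$, and do the same at $B$. This proves (7).

For the indicator of $a\oplus b=xy$, a deterministic assignment must fail on one pair of settings and can be made to fail only on a prescribed pair. Hence $W=1-\mu(u)\mu(v)$. The mean $E\mu(u_\rho)$ is the probability that two $\rho$-correlated normals have different signs, which is $(\arccos\rho)/\pi$. This gives the first formula in (8).

Since $\mu$ is concave, Lemma 2 and independence give $EM\ge\arccos\rho_A\arccos\rho_B/\pi^2$. By (6) this is a lower bound for $\Delta$. For the upper bound take the sign devices above and guess each setting by its more probable value given $C$. The two guessing errors are independent, so Lemma 3(2) gives the same product in the limit. ∎

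With equal coefficients, $\sup S\ge2\sqrt2$ exactly when

$$
\rho\ge\cos\big(\pi\sin(\pi/8)\big)\approx0.360 .
$$

It remains to compute $\rho$. Let the train be the current of a massless scalar field, with the Planck spectrum including its zero-point part:

$$
s(k)=k\coth(\beta k/2),\qquad 0<\beta\le\infty .
$$

Let its common part be $(-\infty,0)$ and its window be $(g,g+\ell)$, with $g,\ell>0$.

**Theorem 3.** *With $K$ the complete elliptic integral of the first kind as a function of the modulus,*

$$
\rho=\frac{1}{\cosh\big(\pi K(\nu)/K(\sqrt{1-\nu^2})\big)},\qquad
\nu^2=\frac{1-e^{-2\pi g/\beta}}{1-e^{-2\pi(g+\ell)/\beta}} . \tag{9}
$$

*For $\beta=\infty$ one has $\nu^2=g/(g+\ell)$.*

*Proof.* Extend a test function $f$ harmonically to the strip $0<\operatorname{Im}w<\beta/2$, with zero values on the upper edge. For $\beta=\infty$ use the half-plane. A Fourier transform shows that the Dirichlet integral of the extension is proportional to $\int s(k)|\hat f(k)|^2dk$. So the covariance norm is a Dirichlet integral, which is conformally invariant.

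The map $w\mapsto e^{2\pi w/\beta}$ takes the strip to the half-plane. It takes the two intervals to $(0,1)$ and $(e^{2\pi g/\beta},e^{2\pi(g+\ell)/\beta})$. A Möbius map then takes these to $(-\infty,0)$ and $(\nu^2,1)$, by equality of cross-ratios. For $\beta=\infty$ a dilation suffices.

The Schwarz–Christoffel integral $\int dw/\sqrt{w(w-\nu^2)(w-1)}$ maps the half-plane to a rectangle. The two intervals become opposite sides of length $h=2K(\sqrt{1-\nu^2})$, at distance $d=2K(\nu)$. The boundary values vanish on the other two sides.

Expand the boundary values on the two opposite sides in sine series, with coefficients $c_n$ and $c_n'$. With $k_n=n\pi/h$, the Dirichlet integral is

$$
\frac h2\sum_{n\ge1}k_n\Big[(c_n^2+c_n'^2)\coth(k_nd)-\frac{2c_nc_n'}{\sinh(k_nd)}\Big].
$$

Different modes are orthogonal, and mode $n$ has correlation of modulus $1/\cosh(k_nd)$. The largest is at $n=1$. Test functions approximate this mode in $H_0^1(0,h)$, and hence in the covariance norm. This proves (9). ∎

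For zero-point radiation with $\ell=g$ at both stations, $\rho=1/\cosh\pi$ and $\sup S\approx2.21$. The value $2\sqrt2$ requires windows about 22 times longer than the gaps.

Finally consider arbitrary stationary trains with tempered spectral measures. I use Krein's theorem [19], in Rozanov's form for generalized processes [20]. It states that a past half-line spans the whole process if and only if the density $s$ of the absolutely continuous part of the spectrum satisfies

$$
\int_{-\infty}^{\infty}\frac{\ln s(k)}{1+k^2}\,dk=-\infty . \tag{10}
$$

**Corollary.** *Two independent stationary trains can reproduce all quantum behaviours for every pair of setting devices if and only if at least one of them satisfies (10).*

*Proof.* Write $H(I)$ for the span of a train on an interval $I$. By Theorem 1(c), the condition is that $H(g,g+\ell)\subset H(-\infty,0)$ for one of the trains. This follows from (10).

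Conversely, suppose the inclusion holds. By stationarity it holds for every translate of the window to the left. A partition of unity gives $H(-\infty,g+\ell)=H(-\infty,0)$. Repeated translation shows that the past spans the whole process, which is (10). ∎

The plane wave of [1], taken with Gaussian amplitudes, has a line spectrum and satisfies (10). It therefore permits every no-signalling behaviour, quantum or not. Its power comes from the complete predictability of one setting from the other station's past. The spectra in Theorem 3 also have correlations at all distances, but they fall under Theorem 1(a).

The intermediate case occurs too. A zero-point train with no gap has $\rho=1$, by the limit $g\to0$ in (9), but it does not satisfy (10). With such trains some setting devices permit every quantum behaviour approximately, while others restore Bell's inequalities.

## 5. Possible Applications

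For cosmic Bell tests, the theorems turn an assumed two-point function of the primordial fluctuations into a Bell inequality. Correlations beyond the horizon are allowed, and no model of the later nonlinear evolution is needed. What must be known is which data the setting devices read.

For a unified local field theory, the result is a condition on the initial state. If the data are Gaussian, such a theory can reproduce quantum mechanics only if a linear functional of one station's setting data is predictable to arbitrary accuracy from the other station's past. This holds for any field equation that respects the light cone and is well posed for the data.

Two limitations remain. The constant in Theorem 1(a) is not claimed to be sharp; the exact values are obtained for independent trains. Also, the positive statements construct local functions of the form (1). Whether a particular equation, such as the Born–Infeld model proposed in [1], realizes those functions is not decided here.
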